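\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\par\noindent{\bf Proof}.\ }{\hfill QED.\par\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tb}{\mathbf{t}}
\newcommand{\Tb}{\mathbf{T}}
\newcommand{\Rb}{\mathbf{R}}
\newcommand{\dd}{\mathrm{d}}

\title{Schur function expansions of KP tau functions and generators for the ring of Abelian functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
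\maketitle

\begin{abstract}
The generating series for the affine coordinates of a KP $\tau$-function is expressed in closed form through logarithmic derivatives of order at most three. It follows, for every smooth curve and every marked point, that all Pl\"ucker coordinates are polynomials in the Kleinian functions $\zeta_i,\wp_{ij},\wp_{1ij}$, and that $\wp_{ij},\wp_{1ij}$ generate the ring of Abelian functions with poles on the theta divisor. The assumption that there is a curve is then removed: $\wp_{ij}$ and $\wp_{ijk}$ generate this ring on a general principally polarized Abelian variety of any dimension $g$. They do so on every such variety if and only if $g\le3$. The order of differentiation needed in the worst case lies between $g$ and $2g+1$.
\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Its and Matveev \cite{IM} and Krichever \cite{Kr}, quasi-periodic solutions of the KdV and KP equations have been written as logarithmic derivatives of theta functions. In Sato's theory \cite{Sa,DJKM,SW} each of them comes from a $\tau$-function, whose expansion in Schur functions
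\begin{equation}\label{schur}
\tau(\tb)=\sum_\lambda \pi_\lambda s_\lambda(\tb),\qquad \tb=(t_1,t_2,\dots),
\end{equation}
has as coefficients the Pl\"ucker coordinates of a point of an infinite Grassmannian.

Let $\Tb$ belong to the Siegel upper half-space $\cS^g$, and let
\[
\theta(v)=\theta(v;\Tb)=\sum_{m\in\Z^g}\exp(\pi\imath\, m^T\Tb m+2\pi\imath\, m^Tv).
\]
Its zeros form the theta divisor $\Theta$ of the principally polarized Abelian variety $\cA=\C^g/(\Z^g+\Tb\Z^g)$. Given an invertible matrix $\mathfrak A$ and a symmetric matrix $\varkappa$, put
\begin{equation}\label{sigma}
\sigma(v)=e^{\frac12v^T\varkappa v}\,\theta(\mathfrak A^{-1}v),\qquad
\zeta_i=\partial_i\ln\sigma,\qquad
\wp_{i_1\dots i_k}=-\partial_{i_1}\cdots\partial_{i_k}\ln\sigma ,
\end{equation}
where $k\ge2$. The $\wp$-functions belong to the ring $\cR$ of Abelian functions with poles only on $\Theta$, which is the coordinate ring of the affine variety $\cA\setminus\Theta$. Let $\cR_N\subset\cR$ be the $\C$-algebra generated by those with at most $N$ indices. As a ring of functions on $\cA$, it does not depend on $\mathfrak A$ or $\varkappa$. For $g=1$ one has $\cR=\C[\wp,\wp']=\cR_3$. One never has $\cR=\cR_2$, since the $\wp_{ij}$ are even.

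Enolski and Harnad \cite[\S3.4]{EH} showed that the Pl\"ucker coordinates associated to a planar model of a curve are polynomials in the $\zeta_i$ and in $\wp$-functions with arbitrarily many indices. The theorem concluding their study of hyperelliptic curves \cite[\S4.1]{EH}, drawn from calculations in genus two, states that the finite set $\zeta_i,\wp_{ij},\wp_{ijk}$ suffices. Affine models of the Jacobian by such functions are known for hyperelliptic curves \cite{Ba,Mu84,BEL97} and for families of trigonal curves \cite{BEL00}. For $(n,s)$-curves, relations among the $\wp$-functions and the field which they generate are studied in \cite{EEG,Be}. Ben-Zvi and Biswas \cite{BB} proved that the $\wp_{ij}$ define a finite map of $\cA\setminus\Theta$ for any Jacobian. For Abelian varieties with nonsingular $\Theta$, Cho and Nakayashiki \cite{CN} described $\cR$ as a module over the invariant differential operators.

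In this paper we ask how far the theorem of Enolski and Harnad extends, and obtain the following answers.
\begin{enumerate}
\item It holds for every KP $\tau$-function with $\tau(\mathbf 0)\neq0$, with a closed formula (Theorem \ref{closed}). The derivatives $\partial_i$, $\partial_i\partial_j$, $\partial_1\partial_i\partial_j$ of $\ln\tau$ are free polynomial coordinates on the big cell (Corollary \ref{free}).
\item For every smooth curve, marked point and local parameter, all $\pi_\lambda$ are polynomials in $\zeta_i,\wp_{ij},\wp_{1ij}$, and $\cR=\C[\wp_{ij},\wp_{1ij}]$ (Theorem \ref{curves}).
\item The equality $\cR=\cR_3$ holds on a general principally polarized Abelian variety of any dimension (Theorem \ref{general}). For $g\ge4$ such a variety is not a Jacobian, so no Pl\"ucker relations are available.
\item The word ``general'' cannot be dropped when $g\ge4$. One always has $\cR=\cR_{2g+1}$ (Theorem \ref{upper}), but there are varieties with $\cR\ne\cR_{g-1}$ (Proposition \ref{example}).
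\end{enumerate}
We do not determine the exact worst-case order for $g\ge4$.

The paper is arranged as follows. Section 2 recalls what is needed about $\tau$-functions and derives the closed formula. Section 3 reduces the generation of $\cR$ to a bound on multiplicities and treats algebraic curves. Section 4 proves that bound for general Abelian varieties, by degeneration and induction on the dimension. Section 5 lists the first affine coordinates and gives the counterexamples.

\section{Background. KP $\tau$-functions on the big cell}

\subsection{Pl\"ucker coordinates and affine coordinates}

In this section $\tau$ is a formal power series with $\tau(\mathbf0)=1$. It is a KP $\tau$-function if and only if the coefficients in (\ref{schur}) have the form
\begin{equation}\label{giambelli}
\pi_{(a_1\dots a_r|b_1\dots b_r)}=(-1)^{b_1+\dots+b_r}\det(A_{a_ib_j})_{1\le i,j\le r}
\end{equation}
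in Frobenius notation. The affine coordinates $A_{ab}$, $a,b\ge0$, may be prescribed arbitrarily (\cite{Sa}; see also \cite[\S2]{EH}). Multiplication by $\exp\sum c_kt_k$ takes $\tau$-functions to $\tau$-functions.

Write $[x]=(x,x^2/2,x^3/3,\dots)$ and
\[
E(x,y)=E(x,y;\tb):=\frac{\tau(\tb+[x]-[y])}{\tau(\tb)} .
\]
The value $s_\lambda([x]-[y])$ is $(x-y)x^a(-y)^b$ if $\lambda$ is the hook $(a|b)$, and is zero for all other nonempty $\lambda$. Hence
\begin{equation}\label{EA}
E(x,y;\mathbf0)=1+(x-y)\sum_{a,b\ge0}A_{ab}x^ay^b .
\end{equation}
Every KP $\tau$-function satisfies the three-term identity of Fay and Miwa \cite{Fay,Mi}:
\begin{multline}\label{fay}
(x-x')(y'-y)\,\frac{\tau(\tb+[x]-[y]+[x']-[y'])}{\tau(\tb)}\\
=(x-y')(x'-y)E(x,y)E(x',y')-(x-y)(x'-y')E(x,y')E(x',y).
\end{multline}

\subsection{A closed formula for the affine coordinates}

Let $F_{i_1\dots i_k}$ be the derivative of $\ln\tau$ with respect to $t_{i_1},\dots,t_{i_k}$ at $\tb=\mathbf0$. Define
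\begin{gather*}
W_1(x)=\sum_{i\ge1}F_ix^{i-1},\qquad W_2(x,y)=\sum_{i,j\ge1}F_{ij}x^{i-1}y^{j-1},\\
W_3(x,y)=\sum_{i,j\ge1}F_{1ij}x^{i-1}y^{j-1},\\
G(x,y)=1+(x-y)^2W_2(x,y),\qquad S(x,y)=\frac{xy\,W_3(x,y)}{2\sqrt{G(x,0)G(y,0)}} .
\end{gather*}
All square roots are power series with constant term $1$.

\begin{theorem}\label{closed}
The affine coordinates of a KP $\tau$-function with $\tau(\mathbf0)=1$ are given by
\begin{multline}\label{formula}
1+(x-y)\sum_{a,b\ge0}A_{ab}x^ay^b\\
=\Big(\sqrt{G+(x-y)^2S^2}-(x-y)S\Big)\exp\int_y^x\big(W_1(s)+S(s,s)\big)\,\dd s ,
\end{multline}
where $G=G(x,y)$ and $S=S(x,y)$.
\end{theorem}

\begin{proof}
Put $D(z)=\sum_{k\ge1}z^{k-1}\partial/\partial t_k$. Divide (\ref{fay}) by $E(x',y')$, so that its left side becomes $(x-x')(y'-y)E(x,y;\tb+[x']-[y'])$. Differentiation in $x'$ at $x'=y'=z$ gives
\begin{equation}\label{flow}
(x-z)(z-y)\,D(z)E(x,y)=(x-y)\big(E(x,y)-E(x,z)E(z,y)\big).
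\end{equation}
We have $E(x,x)=1$ and $\partial_xE(x,y)|_{y=x}=D(x)\ln\tau$. Dividing (\ref{flow}) by $x-y$, setting $y=x$ and renaming $z$ as $y$, we find
\begin{equation}\label{two}
E(x,y)E(y,x)=1+(x-y)^2D(x)D(y)\ln\tau .
\end{equation}
Applying $D(z)$ to this and using (\ref{flow}) twice gives
\begin{multline}\label{three}
E(x,y)E(y,z)E(z,x)-E(y,x)E(z,y)E(x,z)\\
=(x-y)(y-z)(z-x)\,D(x)D(y)D(z)\ln\tau .
\end{multline}

Now set $\tb=\mathbf0$. By (\ref{two}), $E=\sqrt G\,e^{\rho}$ for an antisymmetric series $\rho(x,y)$, and $\partial_x\rho|_{y=x}=W_1(x)$. Put $r(x)=\rho(x,0)$. Equation (\ref{three}) at $z=0$ becomes
\begin{equation}\label{sinh}
\sqrt G\,\sinh\big(\rho(x,y)-r(x)+r(y)\big)=-(x-y)S .
\end{equation}
Therefore
\[
E\,e^{r(y)-r(x)}=\sqrt{G+(x-y)^2S^2}-(x-y)S .
\]
Differentiating (\ref{sinh}) in $x$ at $y=x$ gives $r'(x)=W_1(x)+S(x,x)$. Together with (\ref{EA}), this proves (\ref{formula}).
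\end{proof}

\begin{corollary}\label{free}
The elements $F_i$, $F_{ij}$, $F_{1ij}$ $(1\le i\le j)$ are algebraically independent generators of $\Q[A_{ab}:a,b\ge0]$. Every $F_{i_1\dots i_k}$ with $k\ge2$ is a universal polynomial over $\Q$ in the $F_{ij}$ and $F_{1ij}$.
\end{corollary}

\begin{proof}
Give $A_{ab}$ the weight $a+b+1$. By (\ref{schur}) and (\ref{giambelli}), $F_{i_1\dots i_k}$ is a homogeneous element of $\Q[A_{ab}]$ of weight $i_1+\dots+i_k$. The listed elements generate this ring by (\ref{formula}). The number of them of weight $n$ is
\[
1+\lfloor n/2\rfloor+\lfloor (n-1)/2\rfloor=n,
\]
which is also the number of $A_{ab}$ of weight $n$. A graded surjection between polynomial rings with the same Hilbert series is injective, so they are independent. Finally, multiplying $\tau$ by $\exp\sum c_kt_k$ shifts the $F_i$ arbitrarily and fixes all higher derivatives. The polynomial expressing a higher derivative therefore does not involve the $F_i$.
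\end{proof}

\begin{remark}\rm\small
Identities (\ref{two}) and (\ref{three}) are known. For curves the first is \cite[Cor.~2.12]{Fay}, and both are cases of Zhou's formula \cite{Zh} for the $n$-point functions in terms of the affine coordinates. Theorem \ref{closed} inverts that formula, and Corollary \ref{free} shows that none of the data which it uses is redundant. Another parametrization, by the derivatives $F_{1\dots1i}$ of all orders, is given in \cite{NZ}.
\end{remark}

\section{Abelian functions and algebraic curves}

\subsection{The ring of Abelian functions}

In this subsection and in Section 4 the matrix $\Tb$ is arbitrary, and we take $\sigma=\theta$. Elements $k+\Tb m$ with $k,m\in\Z^g$ are called periods. We use the transformation law
\begin{equation}\label{quasi}
\theta(v+k+\Tb m)=\exp(-\pi\imath\, m^T\Tb m-2\pi\imath\, m^Tv)\,\theta(v),
\end{equation}
and the facts that $\Theta$ is reduced and ample and that no nonzero translation of $\cA$ preserves it. The multiplicity of a holomorphic function at a point is its order of vanishing there.

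\begin{definition}
Let $\ell$ be an affine-linear function on $\C^g$ and let $d,Y\in\C^g$. We call
\[
\theta(v)-e^{\ell(v)}\theta(v+d)\qquad\text{and}\qquad \partial_Y\theta(v)+\ell(v)\theta(v)
\]
respectively a secant function with shift $d$ and a tangent function with direction $Y$. Functions of either kind are called test functions.
\end{definition}

\begin{lemma}\label{trivial}
{\rm(i)} A secant function vanishes identically only if $d$ is a period. A tangent function vanishes identically only if $Y=0$ and $\ell=0$.

{\rm(ii)} Let $\Theta$ be nonsingular. A nonzero test function whose shift is a period, or whose direction is zero, has multiplicity at most $2$ everywhere.
\end{lemma}

\begin{proof}
(i) In the first case $\Theta$ is invariant under $d$. In the second, $\partial_Y\ln\theta$ is affine-linear and $\Z^g$-periodic, hence constant. Its increments $-2\pi\imath\,m^TY$ then vanish, so $Y=0$ and $\ell=0$.

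(ii) The function has the form $(1-e^{\ell'})\theta$ or $\ell\theta$, with $\ell'$ affine-linear. Each factor has multiplicity at most $1$.
\end{proof}

\begin{lemma}\label{criterion}
The $\wp_{ij}$ define a finite map from $\cA\setminus\Theta$ to affine space. If $N\ge2$ and no nonzero test function has multiplicity greater than $N$ at a point where $\theta\ne0$, then $\cR=\cR_N$.
\end{lemma}

\begin{proof}
Let $\Phi_N$ be the map given by the $\wp$-functions with at most $N$ indices. If $\Phi_2$ were not proper, the closure of its graph would contain a point over $\Theta$. There would then be a holomorphic arc $v(s)$, meeting $\Theta$ exactly at $s=0$, along which all $\wp_{ij}$ are holomorphic. The equations
\[
\dd\zeta_i=-\sum_j\wp_{ij}\,\dd v_j,\qquad \dd\ln\theta=\sum_i\zeta_i\,\dd v_i
\]
show in turn that the $\zeta_i$ and $\dd\ln\theta$ are holomorphic along the arc. This contradicts $\theta(v(0))=0$. Hence every $\Phi_N$ is a proper map of affine varieties, and so is finite.

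Suppose that $\Phi_N(a)=\Phi_N(a+d)$. Then $\ln\theta(v)-\ln\theta(v+d)$ is affine-linear up to $O(|v-a|^{N+1})$, so some secant function with shift $d$ has multiplicity greater than $N$ at $a$. By hypothesis it is zero, and $d$ is a period. In the same way, if the differential of $\Phi_N$ at $a$ annihilates $Y$, some tangent function with direction $Y$ has multiplicity greater than $N$ at $a$, and $Y=0$. Thus $\Phi_N$ is a finite injective immersion. It is therefore a closed embedding, which means that $\cR=\cR_N$.
\end{proof}

\begin{theorem}\label{upper}
For every principally polarized Abelian variety of dimension $g$ one has $\cR=\cR_{2g+1}$.
\end{theorem}

\begin{proof}
Ein and Lazarsfeld \cite[Prop.~3.5]{EL} proved that $(\cA,\frac1mD)$ is log canonical for every $D\in|m\Theta|$. In particular, $D$ has multiplicity at most $mg$ at each point.

Suppose that a nonzero test function has multiplicity at least $2g+2$ at a point $a$ with $\theta(a)\neq0$. The same is then true of
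\[
h=\ln\theta(v)-\ln\theta(v+d)-\ell(v)\qquad\text{or}\qquad h=\partial_Y\ln\theta+\ell ,
\]
with the branch chosen so that $h(a)=0$. In the second case put $d=0$. Some $\partial_ih$ is nonzero, and it has multiplicity at least $2g+1$ at $a$. By (\ref{quasi}) it is an Abelian function. Its poles are bounded by $\Theta+(\Theta-d)$, which is linearly equivalent to $2(\Theta-\frac12d)$. This contradicts the bound with $m=2$, so Lemma \ref{criterion} applies.
\end{proof}

\subsection{$\sigma$-functions and formulae for $\pi_\lambda$}

Let $X$ be a compact Riemann surface of genus $g\ge1$, let $p_\infty$ be any point of $X$, and let $\xi$ be any local parameter there. Choose a basis of holomorphic differentials
\[
u_i=-r_i(\xi)\,\dd\xi,\qquad (r_1,\dots,r_g)^T=\sum_{k\ge1}\Rb_k\xi^{k-1},
\]
with $\Rb_1=(1,0,\dots,0)^T$. This is possible because some holomorphic differential is nonzero at $p_\infty$. The $\Rb_k$ span $\C^g$, since the $u_i$ are linearly independent.

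Fix a canonical homology basis. In (\ref{sigma}) take for $\mathfrak A$ the matrix of $\mathfrak a$-periods of the $u_i$, and for $\Tb$ the normalized period matrix. Let $\Omega$ be the fundamental bi-differential with vanishing $\mathfrak a$-periods. With $x=\xi(p)$ and $y=\xi(q)$, write
\begin{gather*}
\Omega(p,q)-\sum_{i,j}\varkappa_{ij}u_i(p)u_j(q)=\Big(\frac1{(x-y)^2}+\mu(x,y)\Big)\dd x\,\dd y,\\
\mu(x,y)=\sum_{k,l\ge1}\mu_{kl}x^{k-1}y^{l-1}.
\end{gather*}
For every $v$ with $\sigma(v)\ne0$, the series
\begin{equation}\label{tausigma}
\tau(\tb)=\frac{\sigma\big(v+\sum_k\Rb_kt_k\big)}{\sigma(v)}\,\exp\Big(\frac12\sum_{k,l\ge1}\mu_{kl}t_kt_l\Big)
\end{equation}
is a KP $\tau$-function. Up to the exponential of a linear form, it is the usual theta function solution \cite{Kr,DJKM,SW}. The form (\ref{tausigma}) is that of \cite[\S3.4]{EH}; see also \cite{Na}.

\begin{theorem}\label{curves}
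For any $(X,p_\infty,\xi)$, the affine coordinates of (\ref{tausigma}) are given by (\ref{formula}) with
\begin{gather*}
W_1(x)=\sum_i\zeta_i(v)\,r_i(x),\qquad
W_2(x,y)=\mu(x,y)-\sum_{i,j}\wp_{ij}(v)\,r_i(x)r_j(y),\\
W_3(x,y)=-\sum_{i,j}\wp_{1ij}(v)\,r_i(x)r_j(y).
\end{gather*}
Every Pl\"ucker coordinate $\pi_\lambda$ is a polynomial over $\Q$ in the functions $\zeta_i,\wp_{ij},\wp_{1ij}$ $(1\le i\le j\le g)$ and the constants $\mu_{kl}$, $(\Rb_k)_i$. On the Jacobian of $X$,
\[
\cR=\C[\wp_{ij},\ \wp_{1ij}:1\le i\le j\le g].
\]
\end{theorem}

\begin{proof}
The expressions for $W_1,W_2,W_3$ follow by differentiating the logarithm of (\ref{tausigma}). The claim about $\pi_\lambda$ then follows from (\ref{formula}) and (\ref{giambelli}). Since the $\Rb_k$ span $\C^g$, each $\wp$-function with $n\ge3$ indices is a constant linear combination of the $F_{k_1\dots k_n}$. By Corollary \ref{free} it lies in $\C[\wp_{ij},\wp_{1ij}]$. The $\wp$-functions generate $\cR$ by Theorem \ref{upper}.
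\end{proof}

\section{General Abelian varieties}

\begin{theorem}\label{general}
For every $g\ge1$, the equality $\cR=\C[\wp_{ij},\wp_{ijk}]$ holds on a dense Zariski open subset of the moduli space of principally polarized Abelian varieties of dimension $g$.
\end{theorem}

On such a variety the Schur coefficients of (\ref{tausigma}) are polynomials in $\zeta_i,\wp_{ij},\wp_{ijk}$ for any choice of the $\Rb_k$ and $\mu_{kl}$, whether or not the series is a $\tau$-function.

Theorem \ref{general} does not follow from Theorem \ref{curves} by semicontinuity. Two points with the same values of $\wp_{ij},\wp_{ijk}$ might tend to $\Theta$ as the variety tends to a Jacobian. We prove instead a statement which includes the points of $\Theta$.

\begin{definition}
A matrix $\Tb$ is good if $\Theta$ is nonsingular and every nonzero test function has multiplicity at most $3$ at every point.
\end{definition}

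\subsection{Triple points of test functions}

In this subsection $\cA$ has dimension $n\ge1$ and $\Theta$ is nonsingular. The Gauss map $\cG:\Theta\to\mathbb P^{n-1}$, $z\mapsto[\dd\theta(z)]$, satisfies $\cG^*\mathcal O(1)=\mathcal O(\Theta)|_\Theta$ and is therefore finite. We write $\zeta=(\zeta_i)$ and $\wp=(\wp_{ij})$.

\begin{lemma}\label{finite}
Let $\cA$ be simple. Fix a shift $d$ which is not a torsion point of $\cA$, or a direction $Y\ne0$. There are only finitely many $z\in\cA$ at which some test function with this shift or direction has multiplicity at least $3$.
\end{lemma}

\begin{proof}
In the secant case, such a point satisfies one of the following:
\begin{itemize}
\item[(1)] $z,z+d\notin\Theta$ and $\wp(z)=\wp(z+d)$;
\item[(2)] $z,z+d\in\Theta$ and $\cG(z)=\cG(z+d)$.
\end{itemize}
In the tangent case it satisfies one of the following:
\begin{itemize}
\item[(3)] $z\notin\Theta$ and $\partial_Y\wp(z)=0$;
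\item[(4)] $\theta(z)=\partial_Y\theta(z)=0$, and $\dd(\partial_Y\theta)(z)=c\,\dd\theta(z)$ for some $c$.
\end{itemize}
Each condition defines a locally closed algebraic subset of $\cA$. If one of these is infinite, there is a nonconstant map $\nu:\Gamma\to\cA$ from a smooth complete curve which sends the general point into it. Since $\cA$ is simple, the Jacobian of $\Gamma$ surjects onto $\cA$. Hence $\nu^*$ is injective on $H^1(\cA,\C)$ and has finite kernel on $\mathrm{Pic}^0(\cA)$.

In case (1), $\zeta(z)-\zeta(z+d)$ is constant on $\Gamma$. The logarithmic differential of $\theta(z)/\theta(z+d)$ is then holomorphic on $\Gamma$, so $\nu^*\Theta=\nu^*(\Theta-d)$. In case (2), the bundles $\nu^*\mathcal O(\Theta)$ and $\nu^*\mathcal O(\Theta-d)$ are both isomorphic to $(\cG\circ\nu)^*\mathcal O(1)$. In either case the point of $\mathrm{Pic}^0(\cA)\cong\cA$ corresponding to $d$ lies in the kernel of $\nu^*$. Thus $d$ is torsion, a contradiction.

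In cases (3) and (4) we define a function $c$ on the universal cover of $\Gamma$. In case (3) put $c=\partial_Y\ln\theta$. The functions $\partial_Y\zeta_j$ are constant on $\Gamma$, so $\dd c=\sum_j\partial_Y\zeta_j\,\dd v_j$ is holomorphic. In case (4) take the $c$ appearing there; it is holomorphic because $\dd\theta\ne0$ on $\Theta$. In both cases (\ref{quasi}) shows that $c$ increases by $-2\pi\imath\,m^TY$ when $z$ increases by $k+\Tb m$. The class in $H^1(\cA,\C)$ given by $k+\Tb m\mapsto m^TY$ therefore pulls back to a class of type $(1,0)$. Since $\nu^*$ is injective and preserves types, this class is itself the restriction to the periods of a $\C$-linear form. It vanishes on $\Z^n$, so it is zero. Thus $Y=0$, again a contradiction.
\end{proof}

\begin{lemma}\label{pairs}
The set of pairs $(a,b)\in(\cA\setminus\Theta)^2$ with $\wp(a)=\wp(b)$ and $b\ne\pm a$ has dimension less than $n$.
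\end{lemma}

\begin{proof}
For $n=1$ the set is empty. Let $n\ge2$, so that $\Theta$ is irreducible. We first find a point $a\in\Theta$ at which no nonzero test function has multiplicity at least $3$.

Take $a$ in a small connected open subset of $\Theta$ whose image avoids the branch locus of $\cG$. If a tangent function has multiplicity at least $2$ at $a$, then $Y$ is tangent to $\Theta$ and $\dd\cG_a(Y)=0$. Hence $Y=0$. If a secant function has multiplicity at least $3$ at $a$, then $\Theta$ and $\Theta-d$ agree to second order at $a$. Hence $a+d=\beta(a)$ for one of the finitely many local solutions $\beta$ of $\cG\circ\beta=\cG$, and $\dd\beta_a$ is the identity. If $\dd\beta$ is the identity everywhere, then $\beta$ is a translation preserving $\Theta$, and so is trivial. Thus, for $a$ outside a proper analytic subset, $d$ must be a period. By Lemma \ref{trivial}(ii) any such $a$ has the required property.

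Suppose now that the set in the lemma has dimension at least $n$. Its projection to the first factor has finite fibres by Lemma \ref{criterion}, and so has dense image. The set therefore contains pairs $(a_j,b_j)$, lifted to $\C^n\times\C^n$, with $a_j\to a$ and $b_j$ bounded. We have $\wp=\zeta\zeta^T-\theta''/\theta$, where $\theta''$ is the Hessian matrix. Since $|\theta|+|\dd\theta|$ is bounded below on compact sets, $|\theta''/\theta|\le C(1+|\zeta|)$ there. Consequently
\[
|\zeta(a_j)-\zeta(b_j)|\cdot|\zeta(a_j)+\zeta(b_j)|\le C'\big(1+|\zeta(a_j)|+|\zeta(b_j)|\big).
\]
The larger factor on the left is at least $\frac12(|\zeta(a_j)|+|\zeta(b_j)|)$, so the smaller is bounded. Replacing $b_j$ by $-b_j$ where necessary, we may assume that $\zeta(a_j)-\zeta(b_j)$ is bounded.

There is a secant function $u_j=\theta-e^{\ell_j}\theta(\cdot+d_j)$, with $d_j=b_j-a_j$, of multiplicity at least $3$ at $a_j$. The linear part of $\ell_j$ is $\zeta(a_j)-\zeta(b_j)$. Comparison of the $1$-jets of the two terms shows that $e^{\pm\ell_j(a_j)}$ are bounded. A subsequence of $u_j$ thus converges to a secant function of multiplicity at least $3$ at $a$, which must be zero. After changing the $b_j$ by a fixed period, we may assume that $(d_j,\ell_j)\to0$. Then a subsequence of $-u_j/|(d_j,\ell_j)|$ converges to a tangent function with $(Y,\ell)\ne0$ and multiplicity at least $3$ at $a$. By Lemma \ref{trivial}(i), this contradicts the choice of $a$.
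\end{proof}

Call two test functions \emph{companions} if they are of the same kind, have the same shift or direction, and their functions $\ell$ differ by a constant.

\begin{proposition}\label{twopoints}
Let $\Tb\in\cS^n$ be good and let $\cA$ be simple. Almost every $w\in\C^n$ has the following two properties.
\begin{itemize}
\item[{\rm(a)}] If $\theta(z)=\theta(z+w)=0$, then $\dd\theta(z)$ and $\dd\theta(z+w)$ are linearly independent.
\item[{\rm(b)}] Let $u_1,u_2$ be companions. Suppose that, for some $z\in\C^n$ and $\gamma\ne0$,
\begin{gather*}
u_1(z+y)=O(|y|^3),\qquad u_2(z+w+y)=O(|y|^3),\\
u_1(z+y)+\gamma\,u_2(z+w+y)=O(|y|^4).
\end{gather*}
Then $u_1=u_2=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Property (a) says that $w$ is a regular value of the difference map $\Theta\times\Theta\to\cA$. It holds on an open set of full measure.

By Lemma \ref{trivial}(ii), in a counterexample to (b) the shift is not a period, or the direction is nonzero. The data of all counterexamples of either kind form an analytic subset of an open set in a vector space, hence a countable union of complex manifolds. Suppose that the corresponding $w$ form a set of positive measure. By Sard's theorem there is a ball $U$ on which the data can be chosen as holomorphic functions of $w$. Put $z_1=z$ and $z_2=z+w$. Shrinking $U$, we may assume that (a) holds on it, and that the map $w\mapsto d$, or $w\mapsto[Y]\in\mathbb P^{n-1}$, has constant rank $r$.

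In the tangent case $r<n$, so there is a fibre of positive dimension. In the secant case with $0<r<n$ there is such a fibre over a non-torsion value of $d$. By Lemma \ref{finite}, $z_1$ and $z_2$ take only countably many values on this fibre. This is impossible, since $z_2-z_1=w$.

There remain the secant cases $r=n$ and $r=0$. Write $u_i=\theta-\psi_i$ with $\psi_i=e^{\ell_i}\theta(\cdot+d)$, and
\[
u_i(z_i+y)=C_i(y)+O(|y|^4)
\]
with cubic forms $C_i$. Then $C:=C_1=-\gamma C_2$, and $C\neq0$ because $\Tb$ is good. Let a dot denote the derivative with respect to $w$ along an arbitrary vector $\dot w$. We have $\dot\psi_i=\partial_{\dot d}\psi_i+m_i\psi_i$, where $m_i=\dot\ell_i-\partial_{\dot d}\ell_i$. The affine-linear functions $m_1,m_2$ have the same linear part, which we call $\eta$. Differentiating the relation $u_i(z_i+y)=O(|y|^3)$ gives
\begin{equation}\label{dot}
(\partial_{\dot d}\psi_i+m_i\psi_i)(z_i+y)=\partial_{\dot z_i}C_i(y)+O(|y|^3).
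\end{equation}

\emph{The case $r=n$.} Since $\psi_i$ agrees with $\theta$ to second order at $z_i$, equation (\ref{dot}) shows that $\partial_{\dot d}\theta+m_i\theta$ has multiplicity at least $2$ at $z_i$. Here $\dot d$ is arbitrary. As $\Theta$ is nonsingular, this forces $\theta(z_i)\ne0$, and then $\wp(z_i)\dot d=\eta$ for $i=1,2$. Hence
\[
\wp(z_1+d)=\wp(z_1)=\wp(z_2)=\wp(z_2+d).
\]
The maps $w\mapsto(z_1,z_2)$ and $w\mapsto(z_1+d,z_2+d)$ are immersions. By Lemma \ref{pairs}, both $z_1+z_2$ and $z_1+z_2+2d$ are periods for almost all $w\in U$. Thus $d$ is constant, contrary to $r=n$.

\emph{The case $r=0$.} Now (\ref{dot}) reads $(m_i\theta)(z_i+y)=\partial_{\dot z_i}C_i(y)+O(|y|^3)$. Since $\Theta$ is nonsingular, it follows that
\[
m_i(z_i)=0,\qquad \theta(z_i)\,\eta=0,\qquad \partial_{\dot z_i}C_i=\eta\cdot\dd\theta(z_i).
\]
Fix $w$, and introduce the linear forms $L_1=\dd\theta(z_1)$, $L_2=-\gamma\,\dd\theta(z_2)$ and $L=L_2-L_1$. For every $\dot w$, with $\eta$ depending on $\dot w$, we have
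\begin{equation}\label{cubic}
\partial_{\dot z_1}C=\eta L_1,\qquad \partial_{\dot w}C=\eta L .
\end{equation}
Since $C\ne0$, some $\eta$ is nonzero. Hence $z_1,z_2\in\Theta$, and $L_1,L$ are independent by (a). The second equation of (\ref{cubic}) shows that $L$ divides every first derivative of $C$. The first then shows that every $\eta$ is a multiple of $L$. By the second again, every first derivative of $C$ is a multiple of $L^2$. This is false for $\eta L_1$ with $\eta\ne0$.
\end{proof}

\subsection{Degeneration of the theta function}

We pass from dimension $n$ to $n+1$ by a rank one degeneration. Such degenerations, and the part played in them by tangencies of $\Theta$ with its translates, are familiar from the work of Mumford \cite{Mu83} and of Ciliberto and van der Geer \cite{CG} on singular theta divisors. Two elementary lemmas are needed.

\begin{lemma}\label{bounded}
Let $f_j,f_j'$ be holomorphic functions which converge uniformly near $0$ to functions of multiplicity at most $1$ at $0$. Suppose that $f_j-c_je^{\lambda_j(v)}f_j'=O(|v|^4)$, with linear forms $\lambda_j$ and constants $c_j\neq0$. Then $\lambda_j$, $c_j$ and $1/c_j$ are bounded.
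\end{lemma}

\begin{proof}
Suppose that $\rho_j=|\lambda_j|\to\infty$ along a subsequence. The $1$-jets of $f_j(v/\rho_j)$ and $f_j'(v/\rho_j)$ have norm at least a constant times $\rho_j^{-1}$, while the remaining terms are $O(\rho_j^{-2})$. Divide each function by the norm of its $1$-jet and pass to a limit. We obtain nonzero polynomials $p,p'$ of degree at most $1$, a linear form $\lambda\ne0$ and a constant $c\ne0$, with $p=ce^\lambda p'+O(|v|^4)$. Write $p'=p_0+p_1$ as a sum of homogeneous parts. The terms of degrees $2$ and $3$ give
\[
p_1+\tfrac12p_0\lambda=0,\qquad p_1+\tfrac13p_0\lambda=0 .
\]
Thus $p'=0$, a contradiction. So $\lambda_j$ is bounded, and comparison of $1$-jets bounds $c_j^{\pm1}$.
\end{proof}

\begin{lemma}\label{layers}
Let $e_1(x),\dots,e_m(x)$ be a basis of solutions of a homogeneous linear differential equation of order $m\le4$ with constant coefficients. Suppose that $\sum_\nu e_\nu(x)h_\nu(y)$ has multiplicity at least $4$ at the origin. Then
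\[
h_\nu(y)=\kappa_\nu H(y)+O(|y|^{6-m}),
\]
where $H$ is a form of degree $5-m$, possibly zero, and $\sum_\nu\kappa_\nu e_\nu=x^{m-1}+O(x^m)$.
\end{lemma}

\begin{proof}
The coefficient of a monomial of degree $k$ in $y$ is a solution of the equation which is $O(x^{4-k})$. The only solution which is $O(x^m)$ is zero, and those which are $O(x^{m-1})$ form a line.
\end{proof}

\begin{proposition}\label{step}
Let $\Tb\in\cS^n$ be good, and let $w$ have the properties {\rm(a)} and {\rm(b)} of Proposition \ref{twopoints}. If $\Tb_j\to\Tb$, $w_j\to w$ and $\mathrm{Im}\,s_j\to+\infty$, then
\[
\widehat\Tb_j=\begin{pmatrix}\Tb_j&w_j\\ w_j^T&s_j\end{pmatrix}
\]
is good for all large $j$.
\end{proposition}

\begin{proof}
We pass to subsequences without further comment.

\emph{Step 1: normal form and nonsingularity.} For $y,z\in\C^n$ and $x,\alpha,\beta\in\C$ put
\begin{multline*}
f(y,x;z,\alpha,\beta)=\theta(z+y)\\
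+\sum_{k\ge1}q^{k^2-k}\Big(\alpha^ke^{kx}\theta(z+kw+y)+\beta^ke^{-kx}\theta(z-kw+y)\Big).
\end{multline*}
Since $\theta(z\pm kw+y)=O(e^{Ck^2})$ locally uniformly, this is holomorphic in all its arguments, including $(q,\Tb,w)$, for small $q$. Write $f_j$ for this function with $(q,\Tb,w)$ replaced by $(q_j,\Tb_j,w_j)$, where $q_j=e^{\pi\imath s_j}\to0$. The defining series of the theta function gives
\[
\theta\Big(z+y,\ t+\frac{x}{2\pi\imath};\ \widehat\Tb_j\Big)=f_j(y,x;z,\alpha,\beta),\qquad
\alpha=q_je^{2\pi\imath t},\quad\beta=q_je^{-2\pi\imath t}.
\]
In particular $\alpha\beta=q_j^2$.

Take any sequence of points $(z_j,t_j)$. Modulo periods, we may assume that they have the form $k+\widehat\Tb_jm$ with real vectors $k,m$ whose entries lie in $[-\frac12,\frac12]$. Then $z_j,\alpha_j,\beta_j$ are bounded, and we may assume that they converge. If $\beta_j$ has a nonzero limit, subtract the period $(w_j,s_j)$. This replaces $(\alpha_j,\beta_j)$ by $(1/\beta_j,q_j^2\beta_j)$. We may therefore always arrange that
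\begin{equation}\label{normal}
z_j\to z,\qquad\alpha_j\to\gamma,\qquad\beta_j\to0 .
\end{equation}
The functions $f_j(\cdot\,;z_j,\alpha_j,\beta_j)$ then converge to
\[
\varphi_0(y)+\gamma e^x\varphi_1(y),\qquad\text{where}\quad \varphi_k(y):=\theta(z+kw+y).
\]
Each $\varphi_k$ has multiplicity at most $1$ at $0$, and so does this limit. Indeed, if $\gamma\ne0$ and the limit vanishes at $0$ together with its $x$-derivative, then $\varphi_0(0)=\varphi_1(0)=0$, and $\dd\varphi_0(0)+\gamma\,\dd\varphi_1(0)\ne0$ by (a). Since the sequence was arbitrary, the theta divisor of $\widehat\Tb_j$ is nonsingular for large $j$.

Suppose now that, for infinitely many $j$, a nonzero test function for $\widehat\Tb_j$ has multiplicity at least $4$ at a point $(z_j,t_j)$. By (\ref{quasi}) we may assume (\ref{normal}).

\emph{Step 2: the limit of secant functions is zero.} In the secant case we have nonzero functions
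\begin{equation}\label{uj}
u_j=f_j(y,x;z_j,\alpha_j,\beta_j)-e^{\lambda_jx+\ell_j(y)}f_j(y,x;z_j',\alpha_j',\beta_j')
\end{equation}
of multiplicity at least $4$ at $0$, with $\lambda_j\in\C$ and $\ell_j$ affine-linear. We normalize the second sequence also, so that $(z_j',\alpha_j',\beta_j')\to(z',\gamma',0)$. By Lemma \ref{bounded} we may assume that $\lambda_j\to\lambda$ and $\ell_j\to\ell$. Put $\psi_k(y)=e^{\ell(y)}\theta(z'+kw+y)$. Then
\[
\varphi_0+\gamma e^x\varphi_1-e^{\lambda x}\psi_0-\gamma'e^{(\lambda+1)x}\psi_1
\]
has multiplicity at least $4$ at $0$.

Let $I=\{0\}$ if $\gamma=0$, and $I=\{0,1\}$ otherwise. Let $I'=\{\lambda\}$ if $\gamma'=0$, and $I'=\{\lambda,\lambda+1\}$ otherwise. If $I\ne I'$, some exponential occurs only once, with a coefficient of multiplicity at most $1$. By Lemma \ref{layers} there must then be four distinct exponentials. The same lemma shows that $\varphi_0,\varphi_1$ vanish at $0$ with proportional differentials, contrary to (a). Hence $I=I'$. So $\lambda=0$, and $\gamma,\gamma'$ are both zero or both nonzero.

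If $\gamma=0$, then $\varphi_0=\psi_0$ because $\Tb$ is good. If $\gamma\ne0$, Lemma \ref{layers} with $m=2$ shows that $\varphi_0-\psi_0$ and $\gamma\varphi_1-\gamma'\psi_1$ are $O(|y|^3)$. Setting $x=0$ shows that their sum is $O(|y|^4)$. Both then vanish, by (b). In either case $z'-z$ is a period of $\Tb$. Changing the second sequence by the corresponding periods of $\widehat\Tb_j$, we may assume that
\[
P_j=(0,0,z_j,\alpha_j,\beta_j)\qquad\text{and}\qquad P_j'=(\lambda_j,\ell_j,z_j',\alpha_j',\beta_j')
\]
both converge to $(0,0,z,\gamma,0)$.

\emph{Step 3: the first order term.} The function (\ref{uj}) is the difference of the values at $P_j\ne P_j'$ of the family
\[
\Psi_j(\lambda,\ell,z,\alpha,\beta)=e^{\lambda x+\ell(y)}f_j(y,x;z,\alpha,\beta).
\]
Let the unit vectors $(P_j'-P_j)/|P_j'-P_j|$ converge to $(\dot\lambda,\dot\ell,Y,\dot\alpha,\dot\beta)\ne0$. Then $-u_j/|P_j'-P_j|$ converges to
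\begin{equation}\label{limit}
u=(\dot\lambda x+\dot\ell(y)+\partial_Y)(\varphi_0+\gamma e^x\varphi_1)+\dot\alpha e^x\varphi_1+\dot\beta e^{-x}\varphi_{-1},
\end{equation}
which has multiplicity at least $4$ at $0$. The relation $\alpha_j\beta_j=\alpha_j'\beta_j'$ gives $\gamma\dot\beta=0$.

The tangent case leads to the same situation. Since $\partial_xf=\alpha\partial_\alpha f-\beta\partial_\beta f$, a nonzero tangent function is the derivative of $\Psi_j$ at $P_j$ along a nonzero vector which annihilates $\dd(\alpha\beta)$. We scale this vector to unit length and pass to the limit. It remains to show that (\ref{limit}) cannot have multiplicity at least $4$.

Let $\gamma=0$. Apply Lemma \ref{layers} to $1,x,e^x,e^{-x}$. The combinations with a triple zero are the multiples of $e^x-e^{-x}-2x$. Hence there is a linear form $H$ such that
\[
\dot\lambda\varphi_0=-2H,\qquad\dot\alpha\varphi_1=H,\qquad\dot\beta\varphi_{-1}=-H\qquad\text{up to }O(|y|^2).
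\]
By (a), $H=0$. As the $\varphi_k$ have multiplicity at most $1$, we get $\dot\lambda=\dot\alpha=\dot\beta=0$. Then $u=(\partial_Y+\dot\ell)\varphi_0$ with $(Y,\dot\ell)\ne0$, which contradicts the goodness of $\Tb$.

Let $\gamma\ne0$, so that $\dot\beta=0$. Apply Lemma \ref{layers} to $1,x,e^x,xe^x$. The functions $\dot\lambda\varphi_0$ and $\dot\lambda\gamma\varphi_1$ vanish at $0$ with proportional differentials, so $\dot\lambda=0$ by (a). Thus
\[
u=(\partial_Y+\dot\ell)\varphi_0+\gamma e^x(\partial_Y+\dot\ell+\dot\alpha/\gamma)\varphi_1 .
\]
By Lemma \ref{layers} with $m=2$, these two companions satisfy the hypotheses of (b), so both vanish. Lemma \ref{trivial}(i) now gives $Y=0$, $\dot\ell=0$ and $\dot\alpha=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{general}}

We show by induction that the good matrices contain a nonempty open subset of $\cS^g$.

For $g=1$ every $\Tb$ is good. Off $\Theta$ this was shown in the proof of Theorem \ref{upper}. If a test function vanishes at the point $\Theta$, its shift is a period or its direction is zero, and Lemma \ref{trivial}(ii) applies.

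Assume the claim in dimension $n$. The matrices for which $\cA$ is not simple lie in a countable union of proper analytic subsets. Hence there is a good $\Tb\in\cS^n$ with $\cA$ simple. Choose $w$ by Proposition \ref{twopoints}. By Proposition \ref{step}, every matrix in $\cS^{n+1}$ whose upper blocks are close enough to $(\Tb,w)$, and whose last diagonal entry has large enough imaginary part, is good. This proves the claim.

By Lemma \ref{criterion}, the map $\Phi_3$ is a closed embedding for all $\Tb$ in a nonempty open subset of $\cS^g$. This condition is algebraic. Indeed, $\theta^2\wp_{ij}$ restricts to $\partial_i\theta\,\partial_j\theta$ on $\Theta$. So the span of $1$ and the $\wp_{ij}$ is the preimage in $H^0(\cA,\mathcal O(2\Theta))$ of the image of
\[
\mathrm{Sym}^2H^0(\Theta,\mathcal O_\Theta(\Theta))\longrightarrow H^0(\Theta,\mathcal O_\Theta(2\Theta)),
\]
and the $\wp_{ijk}$ are obtained from this span by invariant vector fields. Take an irreducible moduli space with a level structure, carrying a universal theta divisor. Over a dense Zariski open subset of it, the maps $\Phi_3$ form an algebraic family, up to affine changes of the target. The set of points over which they are closed embeddings is constructible \cite[9.6.1]{EGA}. It has nonempty interior in the classical topology, and therefore contains a dense Zariski open set. \hfill QED.

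\section{Examples and applications}

\subsection{The first affine coordinates}

Expanding (\ref{formula}) gives
\begin{align*}
A_{00}&=F_1,&A_{10}&=\tfrac12(F_2+F_1^2+F_{11}),\\
A_{01}&=\tfrac12(F_2-F_1^2-F_{11}),&A_{11}&=\tfrac13(F_3-F_1^3-F_{111})-F_1F_{11}.
\end{align*}
Fourth derivatives would first be expected in weight $4$. In the gauge where all $F_i$ vanish, (\ref{formula}) gives
\[
A_{21}=\tfrac12(F_{22}-F_{13})+\tfrac38F_{11}^2-\tfrac14F_{112},
\]
whereas direct extraction of the coefficient of $s_{(3,1)}$ in (\ref{schur}) gives
\[
A_{21}=\tfrac18(F_{22}-F_{1111})-\tfrac38F_{11}^2-\tfrac14F_{112}.
\]
Equating the two yields the KP equation $F_{1111}=4F_{13}-3F_{22}-6F_{11}^2$. This is the first of the universal expressions in Corollary \ref{free}.

\subsection{Abelian varieties which need derivatives of order $g$}

\begin{proposition}\label{example}
For every $g\ge3$ there is a principally polarized Abelian variety of dimension $g$ with $\cR\ne\cR_{g-1}$.
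\end{proposition}

\begin{proof}
Fix $s$ with $\mathrm{Im}\,s>0$. Let $\vartheta_3(x)$ and $\vartheta_2(x)$ be the sums of $\exp(\pi\imath sk^2+2\pi\imath kx)$ over $k\in\Z$ and $k\in\Z+\frac12$ respectively. Then
\[
\vartheta_3(x+1)=\vartheta_3(x),\quad\vartheta_2(x+1)=-\vartheta_2(x),\quad
\vartheta_3(\tfrac12)\ne0,\quad\vartheta_2(\tfrac12)=0 .
\]
Put $a=(\frac12,\dots,\frac12)$, and let $M$ be the lattice $\Z^g\cup(\Z^g+a)$. Consider
\[
f(v)=\sum_{m\in M}\exp(\pi\imath s\,m^Tm+2\pi\imath\,m^Tv)=\prod_{i=1}^g\vartheta_3(v_i)+\prod_{i=1}^g\vartheta_2(v_i).
\]
After a linear change of coordinates, this is the Riemann theta function for which $\Tb$ is $s$ times a Gram matrix of $M$. Its period lattice is $M^*+sM$, where $M^*$ consists of the integer vectors with even sum. Hence $e=(1,0,\dots,0)$ is not a period. On the other hand, $f(a)\ne0$ and
\[
f(a+v)-f(a+e+v)=2\prod_{i=1}^g\vartheta_2(\tfrac12+v_i)=O(|v|^g).
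\]
All $\wp$-functions with at most $g-1$ indices therefore agree at the distinct points $a$ and $a+e$ of $\cA\setminus\Theta$. The ring $\cR$ separates these points.
\end{proof}

\begin{corollary}
Let $N(g)$ be the least $N$ such that $\cR=\cR_N$ for all principally polarized Abelian varieties of dimension $g$. Then
\[
N(g)=3\quad\text{for }g\le3,\qquad\qquad g\le N(g)\le2g+1\quad\text{for }g\ge4 .
\]
\end{corollary}

\begin{proof}
For $g\le3$ every such variety is a product of Jacobians \cite{OU}. The ring $\cR$ of a product is the tensor product of the rings of the factors, so $\cR=\cR_3$ by Theorem \ref{curves}. We have $\cR\ne\cR_2$ by parity. The remaining bounds are Proposition \ref{example} and Theorem \ref{upper}.
\end{proof}

\begin{remark}\rm\small
The logarithmic derivatives of $\theta$ are, up to constant factors, the cumulants of a complex discrete Gaussian distribution on $\Z^g$. Agostini and Am\'endola \cite{AA} showed that for $g=1$ and fixed $\Tb$ such a distribution is determined by its moments of order at most three. Theorems \ref{curves} and \ref{general} extend this to period matrices of curves and to general $\Tb$ in every dimension. Proposition \ref{example} shows that it fails for special $\Tb$ when $g\ge4$.
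\end{remark}

\end{document}
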